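\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mi}{\mathcal{M}^{\mathrm{irr}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\hk}{\hat\kappa}

\title[The Gorenstein property for irreducible curves]{Liu--Pandharipande classes, finite differences, and the Gorenstein property for the moduli spaces of irreducible curves}
\author{Claude}
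\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faber's conjectures predict that the tautological rings of certain open parts of the moduli spaces of stable curves satisfy Poincar\'e duality. The locus of irreducible curves of genus $g$ with $n$ marked points is a natural further candidate: its tautological ring vanishes above degree $g$, and in degree $g$ it is spanned by the class of rational nodal curves.

We decide the question for all $g$ and $n$. This ring is Gorenstein if and only if $g\leq 2$ or $(g,n)$ is $(3,0)$ or $(4,0)$, both in Chow and in cohomology. We compute the pairing in closed form, prove that it has no kernel in degrees up to $g/3$, and exhibit a non-zero element of the kernel in every degree $d$ with $g/2<d\leq g-2$, and also for $g/2<d=g-1$ if there are marked points.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
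Faber conjectured in \cite{Fab99} that the tautological ring of $\cM_g$ behaves like the even cohomology of a smooth projective variety of dimension $g-2$: it vanishes above degree $g-2$, its top component is one-dimensional, and multiplication into the top component is a perfect pairing. A ring with these properties is called Gorenstein. The same behavior was later proposed for curves of compact type and for all stable curves \cite{FP00}. The first two properties hold in all three settings, see e.~g.~\cite{FP05,GV05}, while the third one fails. For stable curves this was shown in \cite{PT14,Can25}, for compact type in \cite{Pet16,CLS26}, and for $\cM_{25}$ by Pixton \cite{Pix26}. Cavalieri and Yang \cite{CY11} found similar failures for two further series of partial compactifications.

One more space with a very small top component is the open substack $\Mi_{g,n}\subset\oM_{g,n}$ of irreducible curves. By \cite{FP05} its tautological ring vanishes above degree $g$, and in degree $g$ it is spanned by the \emph{bouquet class} $\beta_g$, the push-forward of $[\oM_{0,n+2g}]$. Confirming a conjecture of Kimura and Liu \cite{KL06}, Janda and Wang \cite{JW26} proved that on this locus
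\begin{align}\label{eq:JW}
\psi_1^{k_1}\cdots\psi_n^{k_n}=\frac{\beta_g}{8^g\prod_{i=1}^n(2k_i+1)!!},\qquad k_1+\dots+k_n=g.
\end{align}
This closely resembles Faber's intersection number formula. They also conjectured that the coefficient of $\beta_g$ in such relations is unique \cite[Conjecture 3]{JW26}.

Our aim is to settle the perfect pairing question for $\Mi_{g,n}$. We show that the tautological ring is Gorenstein exactly when $g\leq2$ or $(g,n)\in\{(3,0),(4,0)\}$ (Theorem~\ref{thm:main}). We also locate the failure. The pairing has no kernel in degrees $d\leq g/3$. It has an explicit non-zero kernel element in each degree $d>g/2$ in which the tautological ring of $\cM_{g,n}$ is non-zero. For $d>2g/3$ every tautological class on $\cM_{g,n}$ extends to an element of the kernel. We do not determine the kernel for $g/3<d\leq g/2$, or for $d=g-1$ and $n=0$, beyond genus $4$; the classification does not require it.

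The pairing is defined by means of the alternating sums of $\psi$-classes over separating divisors that Liu and Pandharipande \cite{LP11} proved to vanish in degrees at least $2g-2+n$. One degree lower such a sum is non-zero, but it still vanishes on all reducible curves. Thus it does for $\Mi_{g,n}$ what $\lambda_g\lambda_{g-1}$ does for $\cM_g$. The resulting intersection numbers factorize. In particular, the pairing of a class of degree $k$ with a suitable sequence of test classes is a polynomial of degree at most $k$ in the number of nodes, so a finite difference of higher order lies in the kernel.

\subsection{Organization of the paper}
Section~\ref{sec:irr} collects the basic operations on the tautological classes of $\Mi_{g,n}$. In Section~\ref{sec:LP} we study the Liu--Pandharipande classes and conclude that $\beta_g\neq0$. The pairing is computed in Section~\ref{sec:socle}, and its kernel is analyzed in Section~\ref{sec:kernel}. In Section~\ref{sec:gor} we treat the small genera and complete the classification.

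\section{Irreducible curves}\label{sec:irr}
In this section we fix the notation and list the known results that we use. We work over $\mathbb C$, and all Chow and cohomology groups have rational coefficients. Throughout, $N=2g-2+n>0$ and $(N)_r=N(N+1)\cdots(N+r-1)$.

\subsection{Tautological classes}
Let $\pi\colon\oM_{g,n+1}\to\oM_{g,n}$ forget the last point, and let $\xi\colon\oM_{g-1,n+2}\to\oM_{g,n}$ glue two points $p,q$. We put $\kappa_a=\pi_*\psi_{n+1}^{a+1}$, so that $\kappa_0=N$ and $\xi^*\kappa_a=\kappa_a$. The $j$-fold iterate $\xi^j$ glues pairs $(p_1,q_1),\dots,(p_j,q_j)$, and we write $\beta_j=\xi^j_*1$.

Let $R^*_{g,n}$ be the image of the tautological ring of $\oM_{g,n}$ in the Chow ring of $\Mi_{g,n}$, and let $RH^*_{g,n}$ be its image in $H^{2*}(\Mi_{g,n})$. Since $\xi^{-1}(\Mi_{g,n})=\Mi_{g-1,n+2}$, both $\xi_*$ and $\xi^*$ act on these rings. Among the standard additive generators \cite[Appendix A]{GP03} only those whose graph has one vertex survive. Hence $R^*_{g,n}$ is spanned by the classes $\xi^j_*\gamma$, where $0\leq j\leq g$ and $\gamma$ is a monomial in $\psi$- and $\kappa$-classes. Those with $j\geq1$ span an ideal $\cI_{g,n}$, which restricts to zero on $\cM_{g,n}$.

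For a symmetric polynomial $f(x,y)$ we set $\delta[f]=\frac12\xi_*f(\psi_p,\psi_q)$, and $\delta=\delta[1]$. These classes are zero in genus $0$.

\begin{lemma}\label{lem:gen}
The ring $R^*_{g,n}$ is generated by the classes $\psi_i$, $\kappa_a$, and $\delta[f]$, and the ideal $\cI_{g,n}$ is generated by the $\delta[f]$. We have:
\begin{align}
\xi^*\delta[f]&=\delta[f]-(\psi_p+\psi_q)f(\psi_p,\psi_q);\label{eq:xidelta}\\
\exp\delta[f]&=\sum_{j\geq0}\frac1{2^jj!}\,\xi^j_*\prod_{i=1}^j\varphi(\psi_{p_i},\psi_{q_i}),\qquad \varphi=\frac{1-e^{-(x+y)f}}{x+y}.\label{eq:expdelta}
\end{align}
\end{lemma}

\begin{proof}
Over $\Mi_{g,n}$ the fiber product of $\xi$ with itself consists of $\Mi_{g-2,n+4}$ and two copies of $\Mi_{g-1,n+2}$, each with excess class $-\psi_p-\psi_q$. This gives \eqref{eq:xidelta}. Writing $f_i=f(\psi_{p_i},\psi_{q_i})$, we obtain for any polynomial $\gamma$ in $\psi$- and $\kappa$-classes
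\begin{align}\label{eq:prod}
\delta[f]\cdot\xi^j_*\gamma=\tfrac12\xi^{j+1}_*(\gamma f_{j+1})-\sum_{i=1}^j\xi^j_*\big(\gamma\,(\psi_{p_i}+\psi_{q_i})f_i\big).
\end{align}
A push-forward does not change under symmetrization in a glued pair, so the statements on generators follow by induction on $j$. Finally, replace $f$ by $tf$. Then $\partial_t\varphi=f-(x+y)f\varphi$, and by \eqref{eq:prod} the right hand side of \eqref{eq:expdelta} solves the equation $\partial_tX=\delta[f]X$ with $X(0)=1$.
\end{proof}

\subsection{Forgetting a marked point}
The map $\pi$ restricts to a smooth map $\Mi_{g,n+1}\to\Mi_{g,n}$, for which
\begin{align}\label{eq:pull}
\pi^*\psi_i=\psi_i,\qquad\pi^*\kappa_a=\kappa_a-\psi_{n+1}^a,\qquad\pi^*\delta[f]=\delta[f],\qquad\pi^*\beta_j=\beta_j.
\end{align}
This restriction is not proper, but there is a substitute for the push-forward.

\begin{lemma}\label{lem:Pi}
There is a linear map $\Pi\colon R^d_{g,n+1}\to R^d_{g,n}$ such that $\Pi(\pi^*\alpha\cdot\gamma)=\alpha\cdot\Pi\gamma$ and $\Pi(\psi_{n+1}^a)=\kappa_a$ for $a\geq0$. It sends $\cI_{g,n+1}$ to $\cI_{g,n}$.
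\end{lemma}

\begin{proof}
Extend $\gamma$ to a tautological class $\bar\gamma$ on $\oM_{g,n+1}$ and let $\Pi\gamma$ be the restriction of $\pi_*(\psi_{n+1}\bar\gamma)$. A reducible curve in $\pi^{-1}(\Mi_{g,n})$ has its last point on a rational component with three special points. The class $\psi_{n+1}$ vanishes on this locus, so the choice of $\bar\gamma$ is irrelevant. The two formulas are the projection formula and the definition of $\kappa_a$. The last claim follows from Lemma~\ref{lem:gen} and \eqref{eq:pull}.
\end{proof}

\subsection{Vanishing and non-vanishing}
By \cite[Proposition 2]{FP05}, a monomial in $\psi$- and $\kappa$-classes of degree at least $\max(g,1)$ on $\oM_{g,n}$ is a push-forward of tautological classes from the boundary. Applying this to the monomial in $\xi^j_*\gamma$ for increasing $j$, we get
\begin{align}\label{eq:top}
R^d_{g,n}=0\quad\text{for }d>g,\qquad R^g_{g,n}=\QQ\cdot\beta_g.
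\end{align}

To prove that a class is non-zero we use the following standard principle, cf.~\cite{Fab99,Pix26}.

\begin{lemma}\label{lem:detect}
Let $\mathcal U\subset\oM_{g,n}$ be the complement of the images of some gluing maps, and let $\theta$ be a class whose pull-backs under these maps vanish. If $\int\theta\alpha\neq0$, then $\alpha|_{\mathcal U}$ is non-zero in cohomology, and hence in the Chow ring.
\end{lemma}

\begin{proof}
By \cite[Corollaire 8.2.8]{Del74} the kernel of $H^*(\oM_{g,n})\to H^*(\mathcal U)$ is spanned by the push-forwards under these gluing maps. They are annihilated by $\theta$.
\end{proof}

We also need Faber's intersection number formula \cite{GeP98,Giv01,LX09}. For $g\geq2$ and positive $k_1,\dots,k_m$ with sum $g-2+m$ it reads
\begin{align}\label{eq:Faber}
\int_{\oM_{g,m}}\lambda_g\lambda_{g-1}\psi_1^{k_1}\cdots\psi_m^{k_m}=c_g\,\frac{(2g-3+m)!}{\prod_i(2k_i-1)!!},\qquad c_g=\frac{|B_{2g}|}{2^{2g-1}(2g)!}>0.
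\end{align}
By the string equation the integral remains positive if some of the $k_i$ are zero.

\section{Liu--Pandharipande classes}\label{sec:LP}
In this section we construct a class that vanishes on the reducible curves and detects $\beta_g$.

\subsection{The relations}
Let $I\sqcup J=\{1,\dots,n\}$ with $I$ and $J$ non-empty. For each splitting $g=g_1+g_2$ with both factors stable, consider the gluing map $\iota_{g_1,g_2}\colon\oM_{g_1,I\cup\circ}\times\oM_{g_2,J\cup\bullet}\to\oM_{g,n}$. For $D\geq0$ define a class of degree $D$ on $\oM_{g,n}$ by
\begin{align}\label{eq:L}
\sL^D_g(I|J)=\sum_{g_1+g_2=g}\ \sum_{a+b=D-1}(-1)^a(\iota_{g_1,g_2})_*\psi_\circ^a\psi_\bullet^b\;-\;[I=\{i\}]\,\psi_i^D\;+\;[J=\{j\}]\,(-\psi_j)^D.
\end{align}
Here and below, a term preceded by a condition in square brackets is present only if that condition holds. Note that $\sL^D_g(J|I)=(-1)^{D-1}\sL^D_g(I|J)$.

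\begin{proposition}[\cite{LP11,HS22}]\label{prop:LP}
We have $\sL_g^D(I|J)=0$ for $D\geq2g-2+n$.
\end{proposition}

The cases $|I|,|J|\geq2$ and $|I|=|J|=1$ are \cite[Propositions 1 and 2]{LP11}. The remaining case is a push-forward of the first one, see \cite[Corollary 5.3]{HS22}.

\subsection{The critical degree}
The classes \eqref{eq:L} reproduce themselves on the boundary.

\begin{lemma}\label{lem:restr}
Let $\jmath\colon\oM_{h,U\cup p}\times\oM_{h',V\cup q}\to\oM_{g,n}$ be a separating gluing map. We have:
\begin{align}
\xi^*\sL^D_g(I|J)={}&\sL^D_{g-1}(I\cup\{p,q\}\,|\,J)+\sL^D_{g-1}(I\,|\,J\cup\{p,q\});\label{eq:Lxi}\\
\jmath^*\sL^D_g(I|J)={}&[V\subset I]\ \sL^D_h((I\setminus V)\cup p\,|\,J)\otimes1+[V\subset J]\ \sL^D_h(I\,|\,(J\setminus V)\cup p)\otimes1\label{eq:Lsep}\\
&+[U\subset I]\ 1\otimes\sL^D_{h'}((I\setminus U)\cup q\,|\,J)+[U\subset J]\ 1\otimes\sL^D_{h'}(I\,|\,(J\setminus U)\cup q).\notag
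\end{align}
\end{lemma}

\begin{proof}
The double sum in \eqref{eq:L} runs over the nodes that separate $I$ from $J$. The node created by $\xi$ lies on one of the two sides of such a node, and there is no excess intersection. This accounts for the double sums in \eqref{eq:Lxi}.

On a curve in the image of $\jmath$, a node of the first part can separate $I$ from $J$ only if $V\subset I$ or $V\subset J$. Then $p$ lies on the corresponding side, and both sides are possible if $V$ is empty. The second part is treated in the same way. This accounts for the double sums in \eqref{eq:Lsep}. The glued node itself separates $I$ from $J$ only if $\{U,V\}=\{I,J\}$. If, say, $U=I$, its excess contribution is
\begin{align*}
-(\psi_p+\psi_q)\sum_{a+b=D-1}(-\psi_p)^a\psi_q^b=(-\psi_p)^D-\psi_q^D,
\end{align*}
and these are the one-point terms at $p$ and $q$ in $\sL^D_h(I|p)$ and $\sL^D_{h'}(q|J)$. Finally, each one-point term of $\sL^D_g(I|J)$ occurs exactly once on the right hand side of either formula.
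\end{proof}

\begin{proposition}\label{prop:theta}
The class $\theta=(-1)^{|I|}\sL_g^{2g-3+n}(I|J)$ has zero pull-back under every map $\xi^j\circ\jmath$, where $j\geq0$ and $\jmath$ is a separating gluing map. Moreover, $\int_{\oM_{g,n}}\theta\beta_g=2^g$.
\end{proposition}

\begin{proof}
By \eqref{eq:Lxi}, $(\xi^j)^*\theta$ is a sum of $2^j$ classes of the form $(-1)^{|I'|}\sL^{N-1}_{g-j}(I'|J')$, on a space with the same value of $N$. The two factors in the source of $\jmath$ have values $N_1,N_2\geq1$ with $N_1+N_2=N$. Therefore $N-1\geq N_1,N_2$, and all terms in \eqref{eq:Lsep} vanish by Proposition~\ref{prop:LP}.

Now take $j=g$. We have $\int_{\oM_{0,m}}\psi_1^{m-3}=1$, and a single term of $\sL_0^{N-1}(I'|J')$ contributes to its integral. It equals $(-1)^{|I'|}$, also when $I'$ or $J'$ has one element. So each of the $2^g$ classes integrates to $1$.
\end{proof}

\begin{corollary}\label{cor:socle}
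The spaces $R^g_{g,n}$ and $RH^g_{g,n}$ are one-dimensional.
\end{corollary}

\begin{proof}
The images of the maps $\xi^j\circ\jmath$ cover exactly the reducible curves, as one sees by normalizing the nodes outside a spanning tree of the dual graph. For $n\geq2$ we conclude by \eqref{eq:top} and Lemma~\ref{lem:detect}. For $n<2$ we use $\pi^*\beta_g=\beta_g$.
\end{proof}

In particular, $\beta_g$ is not a combination of classes supported on reducible curves, as predicted in \cite[Conjecture 3]{JW26}.

\section{The pairing}\label{sec:socle}
Let $\epsilon\colon R^*_{g,n}\to\QQ$ be the linear map that vanishes in degrees other than $g$ and sends $\beta_g$ to $8^g$. For $n\geq2$ it is the integral against $4^g\theta$. Since $\xi_*\beta_{g-1}=\beta_g$ and $\Pi\beta_g=N\beta_g$, we have
\begin{align}\label{eq:epsrules}
\epsilon(\xi_*\gamma)=8\,\epsilon(\gamma),\qquad\epsilon(\Pi\gamma)=N\epsilon(\gamma).
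\end{align}

\begin{definition}
The \emph{kernel} $K^d_{g,n}\subset R^d_{g,n}$ consists of the classes $\gamma$ such that $\epsilon(\alpha\gamma)=0$ for all $\alpha\in R^{g-d}_{g,n}$.
\end{definition}

The ring $R^*_{g,n}$ is Gorenstein if and only if all $K^d_{g,n}$ vanish.

\subsection{A closed formula}
Consider the generic series $s(x)=\sum_{a\geq1}s_ax^a$ and $f(x,y)=\sum_{u,v\geq0}f_{uv}x^uy^v$, where $f_{uv}=f_{vu}$. Let $\cA$ be the completed graded polynomial ring in the variables $z_1,\dots,z_n$, $s_a$, and $f_{uv}$, with
\begin{align*}
\deg z_i=1,\qquad\deg s_a=a,\qquad\deg f_{uv}=u+v+1.
\end{align*}
We denote by $\{X\}_k$ the degree $k$ part of $X\in\cA$, and by $\cA_{>k}$ the ideal of series with no terms of degree at most $k$. By Lemma~\ref{lem:gen}, $R^k_{g,n}$ is spanned by the coefficients of the monomials of degree $k$ in
\begin{align*}
\mathbf e=\exp\Big(\sum_{i=1}^nz_i\psi_i+\sum_{a\geq1}s_a\kappa_a+\delta[f]\Big).
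\end{align*}
Finally, let $\ell$ be the $\cA$-linear functional given by $\ell[x^uy^v]=1/\big((2u+1)!!\,(2v+1)!!\big)$.

\begin{proposition}\label{prop:Z}
We have $\epsilon(\mathbf e)=\{Z\}_g$, where
\begin{align*}
Z=\prod_{i=1}^n\ell[e^{z_ix}]\cdot\ell[e^{-s(x)}]^{-N}\cdot\exp\left(4\,\ell\left[\frac{1-e^{-(x+y)f}}{x+y}\right]\right).
\end{align*}
\end{proposition}

\begin{proof}
Let first $f=0$. We argue by induction on the number of $\kappa$-classes in a monomial, for all $n$ at once. If there are none, the statement is \eqref{eq:JW}. That formula is the restriction to $\Mi_{g,n}$ of \cite[Theorem 1]{JW26}, whose remaining terms are carried by graphs with at least two vertices. For the induction step we use Lemma~\ref{lem:Pi}, \eqref{eq:pull}, and \eqref{eq:epsrules}:
\begin{align*}
\frac{\partial}{\partial s_a}\epsilon(\mathbf e)=\epsilon\big(\Pi(\psi_{n+1}^a\pi^*\mathbf e)\big)=N\,\epsilon\big(\psi_{n+1}^ae^{-s(\psi_{n+1})}\,\mathbf e'\big),
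\end{align*}
where $\mathbf e'$ is the class $\mathbf e$ on $\Mi_{g,n+1}$ with $z_{n+1}=0$. The proposed formula obeys the same recursion, since $\partial_{s_a}\ell[e^{-s}]^{-N}=N\ell[x^ae^{-s}]\,\ell[e^{-s}]^{-N-1}$.

For general $f$ we apply \eqref{eq:expdelta}. The map $\xi^j$ preserves $N$ and the $\kappa$-classes, so by \eqref{eq:epsrules} the term with $j$ nodes contributes the factor $(4\ell[\varphi])^j/j!$. The terms of $Z$ with $j>g$ have degree greater than $g$.
\end{proof}

Products of the same shape occur in Maulik's evaluation of the reduced Gromov--Witten invariants of $A_n$-surfaces \cite{Mau09}. The connection of that theory with the relations above is pointed out in \cite{LP11}.

\subsection{Test classes}
A \emph{configuration} $c$ consists of exponents $k_1,\dots,k_n\geq0$, a list of \emph{points} $b_1,\dots,b_r\geq1$, and a list of \emph{loops} $(u_1,v_1),\dots,(u_j,v_j)$ with $u_i,v_i\geq0$. Its weight is $|c|=\sum k_i+\sum b_i+\sum(u_i+v_i+1)$. Write $\psi^{(k)}=(2k+1)!!\,\psi^k$. For $|c|\leq g$ we define
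\begin{align*}
T_c=\frac1{8^j(N)_r}\,\Pi^r\xi^j_*\Big(\prod_{i=1}^n\psi_i^{(k_i)}\prod_{i=1}^r\psi_{n+i}^{(b_i)}\prod_{i=1}^j\psi_{p_i}^{(u_i)}\psi_{q_i}^{(v_i)}\Big)\in R^{|c|}_{g,n}.
\end{align*}
If $c$ has a loop, then $T_c\in\cI_{g,n}$. Put $\ell_b[X]=\ell[x^bX]/\ell[x^b]$ and $\ell_{u,v}[X]=\ell[x^uy^vX]/\ell[x^uy^v]$, and consider the series
\begin{align*}
M_k(z)=\frac{\ell_k[e^{zx}]}{\ell[e^{zx}]},\qquad P_b=\frac{\ell_b[e^{-s}]}{\ell[e^{-s}]},\qquad Q_{u,v}=\ell_{u,v}[e^{-(x+y)f}],\qquad Q=Q_{0,0}.
\end{align*}
All of them, as well as $Z$, have constant term $1$.

\begin{lemma}\label{lem:test}
We have $\epsilon(\mathbf e\,T_c)=\{Z\,G_c\}_{g-|c|}$, where
\begin{align*}
G_c=\prod_{i=1}^nM_{k_i}(z_i)\prod_{i=1}^rP_{b_i}\prod_{i=1}^jQ_{u_i,v_i}.
\end{align*}
\end{lemma}

\begin{proof}
By the projection formula and \eqref{eq:epsrules}, we have to evaluate on $\Mi_{g-j,n+r+2j}$ the pull-back of $\mathbf e$ times the monomial in the definition of $T_c$. By \eqref{eq:xidelta} and \eqref{eq:pull} this pull-back is the class $\mathbf e$ of that space, with $z=0$ at the new marked points, multiplied by $e^{-s(\psi_{n+i})}$ for each point and by $e^{-(\psi_{p_i}+\psi_{q_i})f(\psi_{p_i},\psi_{q_i})}$ for each loop. It remains to apply Proposition~\ref{prop:Z}, in which $N$ is now replaced by $N+r$.
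\end{proof}

\section{Kernel of the pairing}\label{sec:kernel}
Lemma~\ref{lem:test} turns questions about the pairing into questions about the orders of vanishing of linear combinations of the series $G_c$. We use it first to construct elements of the kernel, and then to exclude them.

\subsection{Finite differences}
Let $H_r$ be the push-forward of $\psi_{n+1}^2\cdots\psi_{n+r}^2$ from $\oM_{g,n+r}$ to $\oM_{g,n}$. Explicitly, $\sum_rH_rt^r/r!=\exp\big(\sum_{a\geq1}\kappa_at^a/a\big)$. On $\Mi_{g,n}$ we have $H_r=\Pi^r(\psi_{n+1}\cdots\psi_{n+r})$. For $d\leq g$ define
\begin{align}\label{eq:Kd}
\mathsf K_d=\sum_{j=0}^d(-1)^j\binom dj\frac{3^{d-j}}{8^j\,(N)_{d-j}}\,H_{d-j}\,\beta_j\in R^d_{g,n}.
\end{align}

\begin{theorem}\label{thm:kernel}
For $g/2<d\leq g$ the class $\mathsf K_d$ belongs to $K^d_{g,n}$. If moreover $d\leq g-2$, or $d=g-1$ and $n\geq1$, then it is non-zero in cohomology.
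\end{theorem}

\begin{proof}
Let $c_j$ be the configuration with all $k_i=0$, with $d-j$ points equal to $1$, and with $j$ loops equal to $(0,0)$. Then $\mathsf K_d=\sum_j(-1)^j\binom djT_{c_j}$ and $G_{c_j}=P_1^{d-j}Q^j$. By Lemma~\ref{lem:test},
\begin{align*}
\epsilon(\mathbf e\,\mathsf K_d)=\{Z\,(P_1-Q)^d\}_{g-d}.
\end{align*}
The series $P_1-Q$ has no constant term, so this is zero for $d>g-d$. On the other hand, $\mathsf K_d$ restricts on $\cM_{g,n}$ to a non-zero multiple of $H_d$. The second claim therefore follows from Lemma~\ref{lem:H} below.
\end{proof}

\begin{lemma}\label{lem:H}
Let $g\geq2$ and $d\geq1$. If $d\leq g-2$, or $d=g-1$ and $n\geq1$, then $H_d\neq0$ in $H^{2d}(\cM_{g,n})$.
\end{lemma}

\begin{proof}
The class $\lambda_g\lambda_{g-1}$ vanishes on all boundary divisors except those with a rational tail \cite{Fab99}. For $n\geq1$ we use the class $\lambda_g\lambda_{g-1}\psi_2\cdots\psi_n$ of \cite{BSZ16}. It vanishes on the whole boundary, since a rational tail with $m$ marked points has $m-2$ moduli and carries at least $m-1$ of these $\psi$-classes. Its pairing with $\psi_1^{g-1-d}H_d$ is
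\begin{align*}
\int_{\oM_{g,n+d}}\lambda_g\lambda_{g-1}\,\psi_1^{g-1-d}\psi_2\cdots\psi_n\,\psi_{n+1}^2\cdots\psi_{n+d}^2>0.
\end{align*}

For $n=0$ put $a=g-2-d$. Then $\kappa_aH_d$ is the push-forward of $\psi_1^2\cdots\psi_d^2\psi_{d+1}^{a+1}$ minus $d$ times the push-forward of $\psi_1^{a+2}\psi_2^2\cdots\psi_d^2$. By \eqref{eq:Faber},
\begin{align*}
\int_{\oM_g}\lambda_g\lambda_{g-1}\kappa_aH_d=c_g\,\frac{(2g-3+d)!}{3^d\,(2a+1)!!}\left(2g-2+d-\frac{3d}{2a+3}\right)>0.
\end{align*}
In both cases Lemma~\ref{lem:detect} applies.
\end{proof}

\subsection{Low and high degrees}
Let $W_w\subset\cA$ be the span of the series $G_c/Q^{|c|}$ with $|c|\leq w$. Adding a loop $(0,0)$ to $c$ does not change this ratio, so $Q^wW_w$ is the span of the $G_c$ with $|c|=w$. Note that $W_w$ does not depend on $g$.

\begin{lemma}\label{lem:hankel}
The bilinear form $\ell[XY]$ is non-degenerate on the polynomials of degree at most $k$ in $x$, and also on the polynomials of degree at most $k$ in $x,y$.
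\end{lemma}

\begin{proof}
We have
\begin{align}\label{eq:lb}
\ell_b[x^i]=\frac1{(2b+3)(2b+5)\cdots(2b+2i+1)}.
\end{align}
These rational functions of $b$ have distinct orders at infinity, so they are linearly independent. If $\deg X\leq k$, then $(2b+3)\cdots(2b+2k+1)\,\ell_b[X]$ is a polynomial in $b$ of degree at most $k$. If it vanishes at $b=0,\dots,k$, then it is identically zero, and $X=0$. This proves the first claim for all $k$. Hence there are orthogonal polynomials $X_i$ of degree $i$ with $\ell[X_i^2]\neq0$, and the products $X_i(x)X_j(y)$ with $i+j\leq k$ diagonalize the form in two variables.
\end{proof}

\begin{lemma}\label{lem:approx}
For all $k,n\geq0$ we have $\cA=W_{2k}+\cA_{>k}$.
\end{lemma}

\begin{proof}
We use induction on $k$, for all $n$ at once. The case $k=0$ holds since $1\in W_0$, so let $k\geq1$. Call the monomials $s_a$, $f_{uv}$, and $z_i^a$ with $a\geq1$ \emph{simple}. Let $\cJ$ be the ideal of series that contain neither a constant term nor a simple monomial.

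\subsubsection*{Products}
We claim that $\cJ\subset W_{2k}+\cA_{>k}$. A monomial $m\in\cJ$ of degree $d\leq k$ is a product of at least two simple monomials $m_1,m_2,\dots$, no two of which involve the same variable $z_i$. Their degrees $d_1,d_2,\dots$ are less than $k$. Apply the induction hypothesis with no marked points if $m_t$ is $s_a$ or $f_{uv}$, and with the single marked point $i$ if $m_t$ is a power of $z_i$. It gives $\tilde m_t\in W_{2d_t}$ with $\tilde m_t-m_t\in\cA_{>d_t}$.

The configurations that occur in different $\tilde m_t$ have non-zero exponents at different marked points, so they can be combined. Thus $\prod_t\tilde m_t\in W_{2d}$. This product also lies in $\cJ$, because the factors have no constant terms and share no $z_i$. Hence $m-\prod_t\tilde m_t\in\cJ\cap\cA_{>d}$, and the claim follows by descending induction on $d$.

\subsubsection*{Simple monomials}
Since $k+1\leq2k$, it remains to show that $\cA=W_{k+1}+\cJ+\cA_{>k}$. Modulo $\cJ$, the following elements of $W_{k+1}$ are equal to their linear parts:
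\begin{align*}
P_b/Q^b-1&\equiv\ell[s]-\ell_b[s]+b\,\ell[(x+y)f],&&0\leq b\leq k+1,\\
Q_{u,v}/Q^{u+v+1}-1&\equiv-\ell_{u,v}[(x+y)f]+(u+v+1)\,\ell[(x+y)f],&&u+v\leq k.
\end{align*}
We check that, modulo $\cA_{>k}$, these span all linear forms in the variables $s_a$ and $f_{uv}$. Suppose that they all vanish on a pair of polynomials $s,f$ with $\deg s\leq k$ and $\deg f\leq k-1$. By \eqref{eq:lb}, the first expression multiplied by $(2b+3)\cdots(2b+2k+1)$ is a polynomial in $b$ of degree at most $k+1$. It has $k+2$ roots, so it is zero. Comparing the orders at infinity, we get $\ell[(x+y)f]=0$ and $s=0$. The second family of equations and Lemma~\ref{lem:hankel} now give $(x+y)f=0$, as required.

Finally, modulo $\cJ$ and these linear forms we have $M_a(z_i)/Q^a\equiv M_a(z_i)$. By Lemma~\ref{lem:hankel} the series $M_0(z),\dots,M_k(z)$ span $\QQ[[z]]/(z^{k+1})$, which takes care of the monomials $z_i^a$.
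\end{proof}

\begin{theorem}\label{thm:low}
(1) If $3k\leq g$, then $K^k_{g,n}=0$, and the monomials of degree $k$ in the classes $\psi_i$, $\kappa_a$ with $a\geq1$, and $\delta[x^uy^v+x^vy^u]$ with $u\leq v$ form a basis of $R^k_{g,n}$.

(2) If $3k<g$, then the restriction $K^{g-k}_{g,n}\to R^{g-k}(\cM_{g,n})$ is surjective. In particular,
\begin{align*}
\dim R^{g-k}_{g,n}\geq\dim R^k_{g,n}+\dim R^{g-k}(\cM_{g,n}).
\end{align*}
\end{theorem}

\begin{proof}
Let $w=g-k$. By Lemma~\ref{lem:test}, the polynomials $\epsilon(\mathbf e\,T_c)$ with $|c|=w$ span $\{ZQ^wW_w\}_k$. The series $ZQ^w$ is invertible and $w\geq2k$, so by Lemma~\ref{lem:approx} this is the whole degree $k$ part of $\cA$. In other words, the pairings of a class of degree $w$ with the listed monomials can be prescribed arbitrarily. This proves (1).

If $3k<g$, then $w-1\geq2k$. The configurations of weight $w$ that contain a loop $(0,0)$ give $\{ZQ^wW_{w-1}\}_k$, which is again everything. So for every $\gamma\in R^w_{g,n}$ there is $\gamma'\in\cI_{g,n}$ with $\gamma-\gamma'\in K^w_{g,n}$, and $\gamma-\gamma'$ has the same restriction to $\cM_{g,n}$ as $\gamma$. The inequality follows since $\dim R^w_{g,n}=\dim R^k_{g,n}+\dim K^w_{g,n}$ by (1).
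\end{proof}

\section{The Gorenstein property}\label{sec:gor}
Theorem~\ref{thm:kernel} leaves only the cases $g\leq2$, $(3,0)$, and $(4,0)$. In this section we show that the pairing is perfect in all of them. The lower bounds on its rank come from Sections~\ref{sec:socle} and~\ref{sec:kernel}, and the matching upper bounds on the dimensions come from Pixton's relations.

\subsection{Pixton's relations on the irreducible locus}
Consider the series
\begin{align*}
\mathsf A(z)=\sum_{i\geq0}\frac{(6i)!}{(2i)!\,(3i)!}\Big(-\frac z{12}\Big)^i,\qquad\mathsf B(z)=\sum_{i\geq0}\frac{1+6i}{1-6i}\,\frac{(6i)!}{(2i)!\,(3i)!}\Big(-\frac z{12}\Big)^i,
\end{align*}
and set
\begin{align*}
\textstyle\sum_a\sigma_az^a=-\log\mathsf A&=5z-180z^2+13260z^3+\cdots,\\
\mathsf C=\mathsf B/\mathsf A&=1+12z-360z^2+25920z^3+\cdots,\\
\mathsf E=\frac{2-\mathsf A(x)\mathsf B(y)-\mathsf B(x)\mathsf A(y)}{2(x+y)}&=-1+\tfrac{35}2(x+y)-\tfrac{5005}6(x^2+y^2)-\tfrac{1225}3xy+\cdots.
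\end{align*}
For $g\geq2$ let $F_d\in R^d_{g,0}$ be the degree $d$ part of
\begin{align*}
F=\exp\Big(\sum_a\sigma_a\kappa_a\Big)\sum_{j\geq0}\frac1{2^jj!}\,\xi^j_*\prod_{i=1}^j\mathsf E(\psi_{p_i},\psi_{q_i}).
\end{align*}
Thus $F_1=5\kappa_1-\delta$ and $F_2=\frac{25}2\kappa_1^2-180\kappa_2-5\kappa_1\delta+\frac{35}2\delta[x+y]+\frac18\beta_2$. We keep the notation $F$ for the pull-back to $\Mi_{g,m}$, and we write $\hk_a=\kappa_a-\sum_i\psi_i^a$ for the pull-back of $\kappa_a$.

\begin{proposition}[\cite{PPZ15,Jan17}]\label{prop:Pix}
If $3d>g-1+m$ and $d\equiv g-1+m\pmod2$, then the degree $d$ part of $F\cdot\mathsf C(\psi_1)\cdots\mathsf C(\psi_m)$ vanishes in $R^d_{g,m}$.
\end{proposition}

Up to the factor $12^{-d}$, this is the relation $\mathcal R^d_{g,(1,\dots,1)}$ of \cite[Theorem 1]{PPZ15}, in which we keep the graphs with one vertex. The leg factor is $\mathsf B/\mathsf A$ rather than $\mathsf B$ because $F$ involves the classes $\hk_a$. The relation holds in the Chow ring by \cite{Jan17}.

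\subsection{Small genus}

\begin{proposition}\label{prop:small}
The rings $R^*_{2,n}$, $R^*_{3,0}$, and $R^*_{4,0}$ are Gorenstein. Their graded components have dimensions $(1,n+1,1)$, $(1,2,2,1)$, and $(1,2,4,2,1)$, respectively.
\end{proposition}

\begin{proof}
For $g=3,4$, Theorem~\ref{thm:low} gives $\dim R^1_{g,0}=2$ and $K^1_{g,0}=0$. So in these genera it suffices to show that $\dim R^{g-1}_{g,0}\leq2$ and to examine the pairing on $R^2_{4,0}$.

\subsubsection*{Genus $2$}
Proposition~\ref{prop:Pix} gives $F_1=0$, so $R^1_{2,n}$ is spanned by $\psi_1,\dots,\psi_n,\delta$. The $n+1$ linear forms
\begin{align*}
\{Z(P_1-Q)\}_1=\tfrac2{15}s_1+\tfrac23f_{00},\qquad\{Z(M_1(z_i)-Q)\}_1=-\tfrac2{15}z_i+\tfrac23f_{00}
\end{align*}
are independent. By Lemma~\ref{lem:test} the pairing on $R^1_{2,n}$ has rank $n+1$, so it is perfect.

\subsubsection*{Genus $3$}
We compute modulo the ideals $\cI_{3,m}$. The relations with $d=2$ and $m=0,2$ give
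\begin{align*}
25\hk_1^2-360\hk_2\equiv0,\qquad5\hk_1(\psi_1+\psi_2)-30(\psi_1^2+\psi_2^2)+12\psi_1\psi_2\equiv0.
\end{align*}
Applying $\Pi$ and $\Pi^2$ to the second one, we get
\begin{align*}
5\hk_1^2-30\hk_2+42\hk_1\psi_1-168\psi_1^2\equiv0,\qquad62\hk_1^2-288\hk_2\equiv0.
\end{align*}
Therefore
\begin{align}\label{eq:g3}
\hk_1^2\equiv\hk_2\equiv0,\qquad\hk_1\psi_i\equiv4\psi_i^2,\qquad6\psi_1\psi_2\equiv5(\psi_1^2+\psi_2^2).
\end{align}
In particular, $R^2_{3,0}=\xi_*R^1_{2,2}$. By the genus $2$ case this space is spanned by the two classes $\xi_*\psi_p$ and $\xi_*\delta$.

\subsubsection*{Genus $4$, degree $3$}
The subspace $\xi^2_*R^1_{2,4}\subset R^3_{4,0}$ is spanned by $\xi^2_*\psi_{p_1}$ and $\xi^2_*\delta$. We compute modulo this subspace and show that nothing remains. Put $\eta=\frac16\xi_*\psi_p^2$. Since $\xi^*\kappa_a=\hk_a+\psi_p^a+\psi_q^a$, the relations \eqref{eq:g3} give
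\begin{align*}
\delta[x^2+y^2]\equiv6\eta,\quad\delta[xy]\equiv5\eta,\quad\kappa_2\delta\equiv6\eta,\quad\kappa_1\delta[x+y]\equiv40\eta,\quad\kappa_1^2\delta\equiv64\eta.
\end{align*}
Hence the quotient is spanned by $\kappa_1^3$, $\kappa_1\kappa_2$, $\kappa_3$, and $\eta$, and we have
\begin{align*}
F_3&\equiv\tfrac{125}6\kappa_1^3-900\kappa_1\kappa_2+13260\kappa_3-\t\frac{9800}3\eta,&\kappa_1^2F_1&\equiv5\kappa_1^3-64\eta,\\
\kappa_1F_2&\equiv\tfrac{25}2\kappa_1^3-180\kappa_1\kappa_2+380\eta,&\kappa_2F_1&\equiv5\kappa_1\kappa_2-6\eta.
\end{align*}

Proposition~\ref{prop:Pix} with $(m,d)=(0,3)$ and $(1,2)$ gives $F_3=0$ and $\rho=F_2+12F_1\psi_1-360\psi_1^2=0$. Hence
\begin{align}\label{eq:rho}
\Pi\rho=6F_2+12\kappa_1F_1-360\kappa_2=0,\qquad\Pi(\psi_1\rho)=\kappa_1F_2+12\kappa_2F_1-360\kappa_3=0.
\end{align}
To the relation with $(m,d)=(2,3)$ we apply $\Pi^2$, which sends $\psi_1^a\psi_2^b$ to $\kappa_a\kappa_b+\kappa_{a+b}$, with $\kappa_0=6$. After dropping $F_3$ and dividing by $24$ we obtain
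\begin{align}\label{eq:last}
7\kappa_1F_2+(6\kappa_1^2-204\kappa_2)F_1-360\kappa_1\kappa_2+14760\kappa_3=0.
\end{align}
Up to scalars, $\kappa_1\Pi\rho$, $\Pi(\psi_1\rho)$, \eqref{eq:last}, and $F_3$ become
\begin{align*}
15\kappa_1^3-160\kappa_1\kappa_2+168\eta&\equiv0,\\
25\kappa_1^3-240\kappa_1\kappa_2-720\kappa_3+616\eta&\equiv0,\\
47\kappa_1^3-1056\kappa_1\kappa_2+5904\kappa_3+1400\eta&\equiv0,\\
25\kappa_1^3-1080\kappa_1\kappa_2+15912\kappa_3-3920\eta&\equiv0.
\end{align*}
The first three equations force $\kappa_1^3\equiv104\eta$, $\kappa_1\kappa_2\equiv\frac{54}5\eta$, and $\kappa_3\equiv\frac{13}{15}\eta$. The fourth one then reads $\frac{4032}5\eta\equiv0$. Thus $\dim R^3_{4,0}\leq2$.

\subsubsection*{Genus $4$, degree $2$}
The coefficient of $\kappa_1^2$ in the first relation of \eqref{eq:rho} is $135$. So $R^2_{4,0}$ is spanned by
\begin{align*}
\tfrac52\kappa_2,\qquad\tfrac18\kappa_1\delta,\qquad\tfrac38\delta[x+y],\qquad\tfrac1{64}\beta_2.
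\end{align*}
In Proposition~\ref{prop:Z} with $N=6$, the monomials $\kappa_1,\kappa_2,\kappa_1^2,\kappa_1\kappa_2,\kappa_2^2$ contribute the factors $2,\frac25,\frac{64}{15},\frac{92}{105},\frac{284}{1575}$. We also have $\ell[(x+y)^i]=\frac23,\frac{16}{45},\frac{16}{105}$ for $i=1,2,3$. Using \eqref{eq:prod}, we find the Gram matrix
\begin{align*}
\begin{pmatrix}71/63&23/21&1&1\\23/21&8/9&13/15&2/3\\1&13/15&32/35&11/15\\1&2/3&11/15&7/18\end{pmatrix}.
\end{align*}
Its determinant is $-1/2450$, so the pairing on $R^2_{4,0}$ is perfect.
\end{proof}

Together with Theorem~\ref{thm:kernel}, this gives our main result.

\begin{theorem}\label{thm:main}
Let $2g-2+n>0$. The following conditions are equivalent:
\begin{enumerate}
\item the tautological Chow ring of $\Mi_{g,n}$ is Gorenstein;
\item the tautological cohomology ring of $\Mi_{g,n}$ is Gorenstein;
\item $g\leq2$, or $(g,n)$ is $(3,0)$ or $(4,0)$.
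\end{enumerate}
When they hold, the two rings are isomorphic.
\end{theorem}

\begin{proof}
Condition (3) implies (1) by \eqref{eq:top} and Corollary~\ref{cor:socle} for $g\leq1$, and by Proposition~\ref{prop:small} in the other cases. By Corollary~\ref{cor:socle} the kernel of $R^*_{g,n}\to RH^*_{g,n}$ is contained in $K^*_{g,n}$. Hence (1) implies that this map is an isomorphism, and (2) follows.

Finally, if (3) fails, then either $g\geq5$, or $g\geq3$ and $n\geq1$. Take $d=g-2$ in the first case and $d=g-1$ in the second. Then $d>g/2$, and by Theorem~\ref{thm:kernel} the class \eqref{eq:Kd} is a non-zero element of $RH^d_{g,n}$ that pairs trivially with $RH^{g-d}_{g,n}$. So (2) fails as well.
\end{proof}

\end{document}
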